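\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{defin}[theor]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theor]{Remark}
\renewcommand{\qedsymbol}{$\blacksquare$}

\newcommand{\DD}{\mathfrak D}
\newcommand{\LL}{\mathfrak L}
\newcommand{\ZZ}{\mathfrak Z}
\newcommand{\Sp}{\mathfrak S}
\newcommand{\hS}{\widehat{\mathfrak S}}
\newcommand{\hD}{\widehat{\mathfrak D}}
\newcommand{\bD}{\overline{\mathfrak D}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\RTr}[1]{\operatorname{Tr}_{R\,(#1)}}
\newcommand{\dT}{{\det}_R T}

\begin{document}

\title[Spectral extension of the Heisenberg double]
{Spectral extension of the Heisenberg double:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

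\begin{abstract}
A short proof is given for the theorem of Isaev and Pyatov on the extension of
the $GL_q(n)$ and $SL_q(n)$ type Heisenberg doubles by the eigenvalues of the
matrix of invariant vector fields. We evaluate one product of $n+1$ commuting
matrices on the rank one antisymmetrizer in two ways. The result is a
permutation relation for the characteristic polynomial, and the Weyl type
relations for its roots are read off by cancelling a linear factor. The
Cayley--Hamilton--Newton identities are not used. We also construct the
extended algebra explicitly, as an extension of scalars of the double.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Heisenberg double of a quantum group \cite{AF,STS} is a deformation of the
algebra of differential operators on a Lie group. In the linear case it is
generated by a matrix $T$ of quantized functions and a matrix $L$ of quantized
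right invariant vector fields. The matrix $L$ obeys a Cayley--Hamilton identity
$\chi(L)=0$ \cite{GPS}, so one can speak of its eigenvalues
$q\mu_1,\dots,q\mu_n$ and of its spectral projectors $P^1,\dots,P^n$. The
eigenvalues commute with $L$, but not with $T$. Isaev and Pyatov showed
\cite[theorem 3.27]{IP} that they can be adjoined to the double by the rule
\[
\gamma^2\,(P^\beta T)\,\mu_\alpha=q^{2\delta_{\alpha\beta}}\mu_\alpha\,(P^\beta T),
\]
where $\gamma$ is a parameter of the double. Their derivations of the dynamical
R-matrices and of the evolution operator for the $q$-top rest on this theorem.

The theorem is a statement of consistency. Symmetric polynomials in the
$\mu_\alpha$ already belong to the double, so their permutations with $T$ are
fixed in advance, and the rule has to reproduce them. In \cite{IP} these
permutations are calculated for each elementary symmetric function. The
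calculation uses multiple R-traces, a formula for the full twist on a shifted
antisymmetrizer, and the Cayley--Hamilton--Newton identities of \cite{IOP}. A
second calculation, with symmetric functions, matches the result with the rule.

\smallskip
We replace both calculations by one observation. Put $X_1=L_1$ and
$X_{k+1}=R_kX_kR_k$. The product $(t-X_1)\cdots(t-X_{n+1})$ commutes with
$R_1,\dots,R_n$, so we are free to antisymmetrize either its first $n$ or its
last $n$ factors. Comparing the two results gives
\[
(t-L)\;T\;\gamma^{2n}\chi(\gamma^{-2}t)=\chi(t)\,(t-q^2L)\;T .
\]
On the image of $P^\beta$ this says that, apart from the common rescaling by
$\gamma^2$, one root of $\chi$ is multiplied by $q^2$ and the others are kept.
This is the required rule. The Cayley--Hamilton identity and the centrality of
its coefficients, which are needed to state the theorem, come out on the way.
The assumptions on $R$, $q$ and $\gamma$ are those of \cite{IP}. In particular,
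$R$ need not be a deformation of the flip and $q$ need not be generic.

\smallskip
The ingredients are known. The $X_k$ represent the commuting generators of the
affine Hecke algebra (see, e.g., \cite{IO}). The description of $\chi$ as an
eigenvalue on the top antisymmetrizer goes back to \cite{GPS}. The product of $n$
factors $t-X_k$ appears in \cite{IP} itself, after the theorem, in the proof of
corollary 3.31. What we add is the use of the $(n+1)$-st factor. Analogous
relations, for moving an arc across closed curves, are known in the Homfly skein
of the annulus \cite{Mor,HM}. The values of the spectral variables in finite
dimensional representations were recently found in \cite{GSZ} by means of power
sums.

\smallskip
Section 2 contains the notation and two lemmas on the matrices $X_k$. In
section 3 we derive the displayed identity and deduce the theorem of Isaev and
Pyatov, which is part a) of theorem \ref{main}. Part b) goes beyond the
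consistency check made in \cite{IP}: it shows that the rule has no hidden
consequences in any degree. Its proof uses a decomposition by shifts of the
central character, an idea familiar from the theory of enveloping algebras
\cite{Kos,FO}. The comparison of the coefficients of $\chi$ with the R-traces
used in \cite{IP} is placed in appendix A.

One question is left open here, as it is in \cite{IP}. Spectral projectors
require inverting differences of eigenvalues, and we do not determine for which
R-matrices the corresponding discriminants are non zero divisors. By corollary
\ref{cor}, this is the only possible obstruction to an embedding of the double
into its completion.

\section{R-matrices}

\subsection{$GL_q(n)$ type R-matrix}

Let $V$ be a finite dimensional complex space. For a matrix $Y$ acting in $V$,
possibly with noncommuting entries, $Y_k$ is its copy in the $k$-th factor of a
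tensor power of $V$. For $R\in{\rm Aut}(V^{\otimes2})$, $R_k$ is its copy in the
factors $k,k+1$. A \emph{Hecke type R-matrix} satisfies
\[
R_1R_2R_1=R_2R_1R_2,\qquad R^2=I+\lambda R,\qquad \lambda:=q-q^{-1}.
\]
Assume that $k_q:=q^{k-1}+q^{k-3}+\dots+q^{1-k}\neq0$ for $1\le k\le n$. The
\emph{antisymmetrizers}, defined by $A^{(0)}=1$, $A^{(1)}=I$ and
\begin{equation}\label{rec}
k_q\,A^{(k)}=A^{(k-1)}\bigl(q^{k-1}-(k-1)_qR_{k-1}\bigr)A^{(k-1)},\qquad 2\le k\le n,
\end{equation}
are idempotents with the standard property (see \cite{Gur,GPS})
\begin{equation}\label{absorb}
R_jA^{(k)}=A^{(k)}R_j=-q^{-1}A^{(k)}\qquad\forall\,j<k.
\end{equation}
We write $A:=A^{(n)}$.

\begin{defin}
The R-matrix $R$ is of $GL_q(n)$ type if
\begin{equation}\label{GL}
AR_nA=\frac{q^n}{n_q}\,A,\qquad {\rm rk}\,A=1 .
\end{equation}
\end{defin}

From now on $R$ is a skew invertible R-matrix of this type. Skew invertibility
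means that $\Tr_{(2)}R_{12}\Psi_{23}=\Tr_{(2)}\Psi_{12}R_{23}=P_{13}$ for some
$\Psi$, where $P$ is the flip. We need only two standard properties of the matrix
$D_1:=\Tr_{(2)}\Psi_{12}$ (see \cite{GPS,I}):
\begin{equation}\label{D}
\Tr_{(2)}(D_2R_1)=I_1,\qquad R_1D_1D_2=D_1D_2R_1 .
\end{equation}
The \emph{R-trace} is $\RTr{k}Y:=\Tr_{(k)}(D_kY)$. Applying $\RTr{n+1}$ to
\eqref{GL} we get $\Tr D=q^{-n}n_q$. Then \eqref{rec} gives
$\RTr{k}A^{(k)}=q^{-n}\frac{(n+1-k)_q}{k_q}A^{(k-1)}$, and so
\begin{equation}\label{trA}
\RTr{i+1,\dots,n}A=q^{-n(n-i)}\binom ni_q^{-1}A^{(i)},\qquad
\binom ni_q:=\frac{n_q!}{i_q!\,(n-i)_q!}\,.
\end{equation}

\subsection{Jucys--Murphy matrices}

Let $L$ be a matrix over an associative algebra which satisfies the
\emph{reflection equation}
\begin{equation}\label{RE}
L_1R_1L_1R_1=R_1L_1R_1L_1 .
\end{equation}
With a central variable $t$, put
\[
X_1:=L_1,\qquad X_{k+1}:=R_kX_kR_k,\qquad F_m(t):=(t-X_1)\cdots(t-X_m).
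\]
For $L=I$ the $X_k$ are the usual Jucys--Murphy matrices
$J_k=R_{k-1}\cdots R_1R_1\cdots R_{k-1}$.

\begin{lem}\label{lem1}
The matrix $X_k$ commutes with $R_j$ for $k\ne j,j+1$. The matrices $X_k$ commute
with each other, and $F_m(t)$ commutes with $R_1,\dots,R_{m-1}$.
\end{lem}

\begin{proof}
The first claim is clear for $k<j$. For $X_{j+2}=R_{j+1}R_jX_jR_jR_{j+1}$ it
follows from the braid relation, and for larger $k$ from the recursion. By
\eqref{RE}, $X_1$ commutes with $X_2$, hence with every $X_k$. For $j<k$ the
matrix $X_j$ is a word in $X_1,R_1,\dots,R_{j-1}$, and these all commute with
$X_k$. Finally, $R_j$ commutes with $(t-X_j)(t-X_{j+1})$, because
\[
R_j(X_j+X_{j+1})=R_jX_j+X_jR_j+\lambda X_{j+1}=(X_j+X_{j+1})R_j
\]
and $R_jX_jX_{j+1}=X_{j+1}X_jR_j$.
\end{proof}

A prime will denote the shift of a matrix from the spaces $1,\dots,n$ to the
spaces $2,\dots,n+1$. Put $U:=R_1\cdots R_n$. The braid relation gives
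$UR_j=R_{j+1}U$ for $j<n$, so that $UAU^{-1}=A'$.

\begin{lem}\label{lem2}
One has $\;U\,(X_{n+1}A)\,U^{-1}=q^2L_1A'$.
\end{lem}

\begin{proof}
The Hecke and braid relations give
\[
J_{n+1}=I+\lambda\sum_{k=1}^n (R_k\cdots R_{n-1})\,R_n\,(R_{n-1}\cdots R_k).
\]
By lemma \ref{lem1} this matrix commutes with $A$. Hence, by \eqref{absorb} and
\eqref{GL},
\[
J_{n+1}A=AJ_{n+1}A=\Bigl(1+\lambda\,\frac{q^n}{n_q}\sum_{k=1}^nq^{-2(n-k)}\Bigr)A
=(1+\lambda q)A=q^2A .
\]
Now $X_{n+1}=J_{n+1}U^{-1}L_1U$, and $U^{-1}L_1U$ commutes with $A=U^{-1}A'U$.
Therefore $X_{n+1}A=q^2A\,U^{-1}L_1U=q^2\,U^{-1}L_1A'\,U$.
\end{proof}

\section{Heisenberg double and its spectral extension}

\subsection{Quantized differential operators}

Let $T$ and $L$ be matrices of generators subject to \eqref{RE} and to
\begin{equation}\label{LT}
R_1T_1T_2=T_1T_2R_1,\qquad \gamma^2\,T_1L_2=R_1L_1R_1T_1,
\end{equation}
where $\gamma\in\mathbb C\setminus0$. The determinant of $T$ and the
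\emph{elementary symmetric functions} of $L$ are
\[
\dT:=\Tr_{(1,\dots,n)}(A\,T_1\cdots T_n),\qquad
a_i:=\RTr{1,\dots,i}\bigl(A^{(i)}L_{\overline1}\cdots L_{\overline i}\bigr),
\]
where $a_0=1$, $L_{\overline1}=L_1$ and
$L_{\overline{k+1}}=R_kL_{\overline k}R_k^{-1}$. The next definition also involves
the invertible numerical matrix $O_1:=n_q\Tr_{(2,\dots,n+1)}(P_1\cdots P_nA)$.
Its only property used below is $R_1O_1O_2=O_1O_2R_1$ \cite[section 5.3]{OP}.

\begin{defin}[\cite{IP}]
The $GL_q(n)$ type Heisenberg double $\DD$ is generated by the entries of $T$
and $L$ and by the inverses of $\dT$ and $a_n$, subject to \eqref{RE}, \eqref{LT}
and
\begin{equation}\label{det}
\begin{gathered}
(\dT)\,T=OTO^{-1}\,\dT,\qquad \gamma^{2n}\,T\,a_n=q^2a_nT,\\
\gamma^{2n}(\dT)\,L=q^2\,OLO^{-1}\,\dT .
\end{gathered}
\end{equation}
If $O$ is scalar and $\gamma^n=q$, the quotient by the central elements $\dT-1$
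and $a_n-q^{-1}$ is the $SL_q(n)$ type Heisenberg double. It is also denoted by
$\DD$.
\end{defin}

Let $\LL\subset\DD$ be the subalgebra generated by the entries of $L$.

\subsection{Characteristic polynomial}

The matrix $F_n(t)$ commutes with the rank one projector $A$. Hence
\begin{equation}\label{chi}
F_n(t)\,A=\chi(t)\,A
\end{equation}
for a unique polynomial $\chi(t)\in\LL[t]$. Taking the R-trace identifies its
coefficients (see appendix A):
\begin{equation}\label{coef}
\chi(t)=\sum_{i=0}^n(-q)^i\,a_i\,t^{n-i}.
\end{equation}

\begin{prop}\label{key}
The coefficients of $\chi$ are central in $\LL$, and $\chi(L)=0$. In the algebra
$\DD$ one has
\begin{equation}\label{star}
(t-L)\;T\;\gamma^{2n}\chi(\gamma^{-2}t)=\chi(t)\,(t-q^2L)\;T .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{chi}, $F_{n+1}(t)A=\chi(t)(t-X_{n+1})A$. Conjugate this by $U$. Lemmas
\ref{lem1} and \ref{lem2} give
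\begin{equation}\label{first}
F_{n+1}(t)\,A'=\chi(t)\,(t-q^2L_1)\,A' .
\end{equation}
The second relation in \eqref{LT} reads $X_2T_1=\gamma^2T_1X_1'$. Since $T_1$
commutes with $R_2,R_3,\dots$, it implies $X_{k+1}T_1=\gamma^2T_1X_k'$ for all
$k$. Therefore
\begin{equation}\label{second}
F_{n+1}(t)\,T_1A'=(t-L_1)\,T_1\prod_{k=1}^n(t-\gamma^2X'_k)\,A'
=(t-L_1)\,T_1\,\gamma^{2n}\chi(\gamma^{-2}t)\,A' .
\end{equation}
Multiply \eqref{first} by $T_1$ from the right and compare with \eqref{second}.
The nonzero numerical matrix $A'$ does not act in the first space and can be
dropped. This proves \eqref{star}.

The matrix $L_1$ commutes with the left side of \eqref{first}, so
$\bigl(L\chi(t)-\chi(t)L\bigr)(t-q^2L)=0$. Cancelling the monic factor we obtain
centrality. Finally, the substitution $\sum_jt^jY_j\mapsto\sum_jL_1^jY_j$ kills
the left side of \eqref{chi}, which begins with $t-L_1$. Thus $\chi(L)_1A=0$, and
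$\chi(L)=0$ follows by \eqref{trA} with $i=1$.
\end{proof}

\subsection{Spectral completion}

Let $\ZZ=\mathbb C[e_1,\dots,e_n]$ be the ring of symmetric polynomials in
commuting variables $\mu_1,\dots,\mu_n$, with $e_i$ the elementary ones. It maps to
the center of $\LL$ by $e_i\mapsto a_i$. Consider the rings
\[
\Sp:=\mathbb C\bigl[\mu_\alpha^{\pm1},\,(\mu_\alpha-\mu_\beta)^{-1}\bigr]
\;\subset\;
\hS:=\mathbb C\bigl[\mu_\alpha^{\pm1},\,(\mu_\alpha-q^{2k}\mu_\beta)^{-1}\bigr],
\]
where $\alpha\ne\beta$ and $k\in\mathbb Z$, and the automorphisms of $\hS$
\[
\nabla^\beta(\mu_\alpha):=\gamma^{-2}q^{2\delta_{\alpha\beta}}\mu_\alpha .
\]
In the algebra $\Sp\otimes_\ZZ\LL$ we have $\chi(t)=\prod_\alpha(t-q\mu_\alpha)$.
By Lagrange interpolation and by $\chi(L)=0$, the matrices
\[
P^\beta:=\prod_{\alpha\ne\beta}\frac{L-q\mu_\alpha}{q(\mu_\beta-\mu_\alpha)}
\]
are orthogonal idempotents with $\sum_\beta P^\beta=I$ and
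$P^\beta L=q\mu_\beta P^\beta$. Put $W^\beta:=P^\beta T$.

\begin{defin}[\cite{IP}]
The spectral completion $\bD$ is the algebra generated by $\DD$ and $\Sp$ with
the relations
\begin{gather}
a_i=e_i(\mu),\qquad L\,\mu_\alpha=\mu_\alpha L,\label{amu}\\
\gamma^2\,W^\beta\mu_\alpha=q^{2\delta_{\alpha\beta}}\mu_\alpha W^\beta .\label{weyl}
\end{gather}
The algebra $\hD$ is defined in the same way with $\hS$ in place of $\Sp$.
\end{defin}

Summation over $\beta$ turns \eqref{weyl} into
$\gamma^2T\mu_\alpha=\mu_\alpha T+(q^2-1)\mu_\alpha W^\alpha$, and multiplication
by $P^\beta$ recovers \eqref{weyl}. The variant $\hD$ is the one suggested in
\cite[remark 3.28]{IP}. In it the denominators, too, can be moved through $T$.

The rule \eqref{weyl} says that $W^\beta f=\nabla^\beta(f)W^\beta$ for every
polynomial $f(\mu)$. Consistency means that for symmetric $f$ this is true before
the rule is imposed, that is, in the space $\Sp\otimes_\ZZ\DD$. This space is a
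left $\Sp\otimes_\ZZ\LL$-module and a right $\DD$-module.

\begin{theor}\label{main}
Let $\DD$ be a Heisenberg double of $GL_q(n)$ or $SL_q(n)$ type.

\noindent{\bf a)} The relations \eqref{amu}, \eqref{weyl} are consistent with those
of $\DD$. Namely, the relations
\begin{equation}\label{cons}
W^\beta z=\nabla^\beta(z)\,W^\beta\qquad\forall\,z\in\ZZ,\quad\beta=1,\dots,n,
\end{equation}
are equivalent in $\Sp\otimes_\ZZ\DD$ to the identity \eqref{star} of $\DD$, and so
they hold there.

\noindent{\bf b)} The multiplication map $\hS\otimes_\ZZ\DD\to\hD$ is bijective. In
particular, an element of $\Sp\otimes_\ZZ\DD$ can vanish in $\bD$ only if it is
annihilated by a product of differences $\mu_\alpha-q^{2k}\mu_\beta$,
$\alpha\neq\beta$.
\end{theor}

\begin{rem}
Multiplying \eqref{star} by $(t-L)^{-1}$ and expanding in $t^{-1}$ one gets
\[
\gamma^{2i}\,T\,a_i=a_iT-(q^2-1)\sum_{j=1}^i(-q)^{-j}a_{i-j}\,L^jT .
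\]
These are the relations against which \eqref{weyl} is tested in \cite{IP}, so a)
is exactly what is proved there as theorem 3.27. Proposition 3.21 of \cite{IP}
gives them for any skew invertible Hecke type R-matrix, but the theorem does not
need this generality.
\end{rem}

\begin{proof}[Proof of a)]
The identity \eqref{star} is equivalent to the set of its left multiples by the
$P^\beta$:
\[
(t-q\mu_\beta)\,W^\beta\,\gamma^{2n}\chi(\gamma^{-2}t)
=(t-q^3\mu_\beta)\prod_{\alpha}(t-q\mu_\alpha)\,W^\beta .
\]
Cancelling the monic factor $t-q\mu_\beta$ we obtain
\[
W^\beta\sum_{i}(-q\gamma^2)^i\,a_i\,t^{n-i}
=\prod_\alpha\bigl(t-q\gamma^2\,\nabla^\beta(\mu_\alpha)\bigr)\,W^\beta .
\]
Coefficientwise, this is \eqref{cons} for the generators $z=e_i$ of $\ZZ$.
\end{proof}

\begin{proof}[Proof of b)]
Consider first the $GL_q(n)$ case. We shall define a product on
$M:=\hS\otimes_\ZZ\DD$. This space is graded by the degree in $T$. Let $G_p$ be the
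set of automorphisms $\prod_\beta(\nabla^\beta)^{k_\beta}$ with
$k_\beta\in\mathbb Z$ and $\sum k_\beta=p$. For $g\in G_p$ put
\[
M_{p,g}:=\{\,m\in M\text{ of degree }p:\ \ mz=g(z)\,m\quad\forall\,z\in\ZZ\,\},
\]
and let $N$ be the sum of all these spaces.

\smallskip
\emph{The sum is direct.} The space $M$ is a module over the commutative ring
$\hS\otimes_{\mathbb C}\ZZ$, and $M_{p,g}$ is annihilated by the ideal $I_g$
generated by all $1\otimes z-g(z)\otimes1$. It suffices to show that the ideals
$I_g$, $g\in G_p$, are pairwise comaximal. Let $I_g$ and $I_h$ lie in one maximal
ideal. Over its residue field
$\prod_\alpha(t-g(\mu_\alpha))=\prod_\alpha(t-h(\mu_\alpha))$. For $\alpha\ne\beta$
the element $g(\mu_\alpha)-h(\mu_\beta)$ is invertible in $\hS$, so
$g(\mu_\alpha)=h(\mu_\alpha)$ in this field for every $\alpha$. Both sides are
numerical multiples of the invertible element $\mu_\alpha$. Hence $g=h$.

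\smallskip
\emph{The product.} Define a bilinear map $N\times M\to M$ by
\[
m*(s\otimes d):=g(s)\,m\,d,\qquad m\in M_{p,g}.
\]
It respects the tensor product over $\ZZ$ because $mz=g(z)m$. Clearly
$m*(sxd)=g(s)(m*x)d$ for all $x\in M$. For $x\in M_{r,h}$ this gives
$(m*x)z=gh(z)(m*x)$, so $m*x\in M_{p+r,\,gh}$. It also gives
\[
(m*x)*(s\otimes d)=gh(s)\,(m*x)\,d=m*\bigl(x*(s\otimes d)\bigr).
\]
Thus $N$ is an associative algebra with the unit $1\otimes1$.

\smallskip
\emph{One has $N=M$.} Since $\hS\otimes1\subset N$ and $md=m*(1\otimes d)$, it is
enough to check that $1\otimes d\in N$ for the generators $d$ of $\DD$. The entries
of $L$ and the element $a_n^{-1}$ lie in $M_{0,\rm id}$. The entries of
$T=\sum_\beta W^\beta$ lie in $N$ by a). By \eqref{det}, conjugation by $\dT$ acts
on $X_1,\dots,X_n$ as conjugation by $O_1\cdots O_n$ followed by multiplication by
$q^2\gamma^{-2n}$. As $O_1\cdots O_n$ commutes with $A$, formula \eqref{chi} yields
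$(\dT)\,a_i=(q^2\gamma^{-2n})^i\,a_i\,\dT$. In other words,
\begin{equation}\label{wdet}
(\dT)^{\pm1}\in M_{\pm n,\,\nabla^{\pm1}},\qquad\nabla:=\nabla^1\cdots\nabla^n .
\end{equation}

\smallskip
\emph{Identification with $\hD$.} The maps $s\mapsto s\otimes1$ and
$d\mapsto1\otimes d$ are homomorphisms to the algebra $M$, and \eqref{amu},
\eqref{weyl} hold in $M$ by the definition of the product. We obtain a
homomorphism $\pi:\hD\to M$ with $\pi(sd)=s\otimes d$. So the multiplication map is
injective, and $\pi$ maps its image $Y$ bijectively onto $M$. By \eqref{amu} and
\eqref{weyl}, $Y$ is stable under left multiplication by $\hS$ and by the entries of
$L$ and $T$. The elements $\dT$ and $a_n$ act bijectively on $M$, hence on $Y$, so
$Y$ is stable under their inverses as well. Thus $Y$ is a left ideal containing
$1$, and $Y=\hD$.

\smallskip
In the $SL_q(n)$ case $\nabla={\rm id}$, so $\dT-1$ and $a_n-q^{-1}$ remain central
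in $M$. Passing to the quotient by these two elements gives the required
bijection. In both cases the last assertion of b) follows, since the composition
$\Sp\otimes_\ZZ\DD\to\bD\to\hD\cong\hS\otimes_\ZZ\DD$ is the localization map.
\end{proof}

\begin{cor}\label{cor}
If the discriminants
$\Delta_k:=\prod_{\alpha\ne\beta}(\mu_\alpha-q^{2k}\mu_\beta)\in\ZZ$,
$k\in\mathbb Z$, are not zero divisors in $\DD$, then $\DD$ embeds into $\bD$ and
into $\hD$. If $a_1,\dots,a_n$ are algebraically independent in $\DD$, then $\Sp$
embeds into both algebras.
\end{cor}

\begin{proof}
The ring $\hS$ is a free module over the localization of $\ZZ$ at $e_n$ and all
$\Delta_k$. Hence the kernel of $\DD\to\hS\otimes_\ZZ\DD$ consists of the elements
annihilated by products of the $\Delta_k$. Also $\hS$ is flat over $\ZZ$, so an
embedding $\ZZ\subset\DD$ induces an embedding $\hS\subset\hS\otimes_\ZZ\DD$. It
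remains to note that the maps from $\DD$ and $\Sp$ to $\hD$ factor through $\bD$.
\end{proof}

\begin{rem}
In $\hD$ the relation $\gamma^{2n}(\dT)\,\mu_\alpha=q^2\mu_\alpha\,\dT$ (cf.\
\cite[corollary 3.31]{IP}) needs no separate calculation. It follows at once from
\eqref{wdet}.
\end{rem}

\appendix

\section{Coefficients of the characteristic polynomial}

Here we prove \eqref{coef}. Equivalent calculations appear in \cite{GPS} and in
the proof of \cite[corollary 3.31]{IP}. Write $\chi(t)=\sum_i(-1)^ic_it^{n-i}$. By
\eqref{chi},
\[
c_i\,A=\sum_{1\le j_1<\dots<j_i\le n}A\,X_{j_1}\cdots X_{j_i}\,A .
\]
Suppose a summand contains $X_{j+1}=R_jX_jR_j$ but not $X_j$. The two matrices
$R_j$ commute with the other factors $X_k$ and are absorbed by the two
antisymmetrizers. So lowering an index by one produces the factor $q^{-2}$, and by
the $q$-binomial theorem
\[
c_i\,A=\sum_{j_1<\dots<j_i}q^{-2\sum_r(j_r-r)}\,A\,X_1\cdots X_i\,A
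=q^{-i(n-i)}\binom ni_q\,A\,X_1\cdots X_i\,A .
\]
By \eqref{D}, antisymmetrizers can be moved cyclically under the full R-trace.
Applying $\RTr{1,\dots,n}$ and using \eqref{trA} on both sides we find
\[
c_i=q^{i^2}\,\RTr{1,\dots,i}\bigl(X_1\cdots X_i\,A^{(i)}\bigr).
\]
Finally, $X_k=L_{\overline k}J_k$, and by lemma \ref{lem1} the matrix $J_j$
commutes with $L_{\overline k}=X_kJ_k^{-1}$ for $j<k$. Therefore
\[
X_1\cdots X_i\,A^{(i)}
=L_{\overline1}\cdots L_{\overline i}\;J_1\cdots J_i\,A^{(i)}
=q^{-i(i-1)}L_{\overline1}\cdots L_{\overline i}\,A^{(i)},
\]
and $c_i=q^ia_i$. \hfill$\blacksquare$

\end{document}
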